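\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lub}{\mathcal{L}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\di}{div}

\title[Contactless rebound without deformation]{Contactless rebound without deformation: rigid bodies bounce in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fluid-structure interaction, rebound, lubrication, vanishing viscosity.}
\subjclass[2020]{74F10, 76D05, 76D08, 35Q35.}

\begin{document}

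\begin{abstract}
We prove that a perfectly rigid, smooth, strictly convex body can bounce off a flat wall, without touching it, in a two-dimensional incompressible Navier--Stokes fluid with no-slip conditions. The rebound persists as the viscosity vanishes at bounded Reynolds number. For a body thrown along the normal and without spin, the coefficient of restitution can be arbitrarily close to $1$, and arbitrarily close to $3/4$ if the body is homogeneous. This disproves the conjecture of Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma that a change of shape is necessary for such a rebound. We determine the limit motion of every smooth body of positive curvature. We deduce that, among those with real-analytic boundary, discs are the only ones that cannot rebound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body thrown at a wall through a viscous incompressible fluid has to expel the fluid from a shrinking gap. Under no-slip conditions the resistance of the gap grows so fast that a disc never reaches the wall \cite{Hes,Hil}; see \cite{GVH} for the role of the regularity of the surface. Real particles nevertheless bounce. The usual explanation, which goes back to Davis, Serayssol and Hinch \cite{DSH}, is elastic: the particle deforms, stores its kinetic energy, and gives it back.

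Gravina, Schwarzacher, Sou\v{c}ek and T\r{u}ma \cite{GSST} call a rebound \emph{physical} if it survives the limit of vanishing viscosity. They show that a rigid body in pure translation cannot rebound, and that a rigid shell containing a spring and a mass sticks to the wall in the limit. They then prove a physical rebound for a system of ODEs in which the exponent of the drag law depends on a deformation variable. On this basis they conjecture that a qualitative change of shape is necessary. Their work leaves two questions.
\begin{enumerate}[label=(Q.\arabic*)]
\item \emph{Do the equations of the fluid themselves, rather than a model for the drag, produce a physical rebound without contact?}
\item \emph{Which property of the body decides whether it can rebound?}
\end{enumerate}

We answer the first question positively in two dimensions, with a body that does not deform at all. In the next statement $\mu$ and $\rho$ are the viscosity and the density of the fluid, $h$ is the distance from the body to the wall, and $Z$ is the height of its center of mass.

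\begin{thm}\label{intro}
Let $0<e<1$. There are a rigid body of unit mass, bounded by a smooth curve of positive curvature, and an orientation of it with the following property. Throw the body along the normal towards a flat wall, without spin, with any speed $V>0$ and from any distance $h_0>0$. There is $t_*>0$ such that, given $T>t_*$, $\Rey\ge0$, a sufficiently large container and a square integrable initial fluid velocity, every weak solution with $\mu$ small enough and $0\le\rho\le\Rey\,\mu$ satisfies
\[
c\mu^2\le\min_{[0,T]}h\le C\mu^2,\qquad \dot Z(t)\ge eV\quad\text{for a.e. }t\in[t_*,T].
\]
The constants $c,C>0$ do not depend on $\mu$ or $\rho$. If $e<3/4$, the body can be taken homogeneous.
\end{thm}

The case $\rho=0$ is the quasi-static Stokes system on which the analysis of \cite{GSST} is based. For $\rho>0$, dividing the equations by $\mu$ gives another reading: \emph{in any fixed Navier--Stokes fluid, the body bounces provided that it is dense enough.} Neither elasticity nor flattening is involved. The gap is quadratic at all times, with curvature bounded above and below independently of $\mu$.

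For the second question we show that sticking is exceptional. \emph{A body with real-analytic boundary of positive curvature, and with any distribution of mass, admits a physical rebound if and only if it is not a disc} (Theorem~\ref{disc}). In particular, every non-circular ellipse can rebound.

The mechanism is as follows. Let $\theta$ be the orientation of the body, $\kappa(\theta)=1/R(\theta)$ the curvature at its lowest point, and $\sigma$ the speed at which the position of that point moves along the wall. Up to negligible terms, the vertical force exerted by the fluid is
\begin{equation}\label{force}
\dot B+\tfrac13\kappa'(\theta)B\,(\sigma+2R\dot\theta),\qquad B\approx6\sqrt2\,\pi\mu R^{3/2}h^{-1/2}.
\end{equation}
The first term is a time derivative, and $B$ is negligible away from the wall. The momentum that this term supplies during the approach is therefore taken back in full before the body can leave. This is the trapping effect of \cite{GSST}, a relative of Purcell's scallop theorem \cite{Pur}. The second term is not a time derivative, and it is absent only for discs. If the body rocks towards points of higher curvature, this term lets it keep the momentum it has received. In the meantime its energy is stored in rotation.

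Rebound of elastic bodies has been studied by asymptotic and numerical methods in \cite{Ber,FST,Cor,Ric}. Rigorous results for elastic structures include the absence of contact for beams \cite{GH,Liu} and the detachment of a plate in a compressible fluid \cite{Tri}. We know of no earlier proof that a rigid body can rebound in an incompressible no-slip fluid.

Several of our tools have precedents. Testing the equations with a lubrication flow is the method of \cite{Hil,GVH}, and the integral of the reciprocal gap is used as in \cite{GH}. Formal expansions of the resistance of non-spherical particles are classical \cite{Cox,CB}. For spheres, limits in which the contact remembers the impulse it has absorbed are the gluey particle models of Maury \cite{Mau} and Lefebvre \cite{Lef}. In those models the second term of \eqref{force} does not occur.

\subsection{Structure of the paper}
Section~\ref{sec:model} introduces the fluid-structure system, the reduced model which will be its limit, and a formula for the drag. The main results are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:summary} discusses their scope. The drag formula is proved in Appendix~\ref{app}.

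\section{Modeling of a rigid body near a wall}\label{sec:model}

\subsection{The viscous fluid -- rigid body formulation}
By a \emph{body} we mean a compact convex set $\B\subset\RR^2$ with $C^\infty$ boundary of positive curvature, carrying a bounded positive density. We normalize its mass to be one and its center of mass to be the origin, and denote its moment of inertia by $J$. In the position $q=(X,Z,\theta)$ it occupies $\B_q\coloneqq(X,Z)+O_\theta\B$, where $O_\theta$ is the counterclockwise rotation by $\theta$. The wall is $\{y=0\}$.

Let $s(\theta)\coloneqq\max_{\xi\in\B}(-O_\theta\xi\cdot e_2)$ be the support function. The lowest point of $\B_q$ is $(x_c,h)$, and the radius of curvature there is $R$, where
\[
x_c=X-s'(\theta),\qquad h=Z-s(\theta),\qquad R=s+s''\eqqcolon1/\kappa.
\]
Conversely, every smooth positive $2\pi$-periodic $s$ with $s+s''>0$ is the support function of such a set. The \emph{rigid field with velocity} $a\in\RR^3$ is $(a_1-a_3(y-Z),\,a_2+a_3(x-X))$.

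The container is a domain $\Omega\subset\{y>0\}$ which contains the box $\Q\coloneqq(-L,L)\times(0,L)$. It may be the whole half-plane. In $\F(t)\coloneqq\Omega\setminus\B_{q(t)}$ the fluid satisfies
\[
\rho(\partial_tu+u\cdot\nabla u)=\mu\Delta u-\nabla p,\qquad\di u=0.
\]
Its velocity vanishes on $\partial\Omega$ and equals the rigid field with velocity $\dot q$ on the boundary of the body. The body obeys Newton's laws under the stress of the fluid. There are no external forces.

Let $\V(q)$ consist of the divergence-free fields in the completion of $C_c^\infty(\Omega;\RR^2)$ under $\|\nabla\cdot\|$ which are rigid on $\B_q$. Fields are extended by zero outside $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\RR^2)$. Put $M\coloneqq\operatorname{diag}(1,1,J)$.

A \emph{weak solution} is a pair $(q,u)$ such that $q$ is Lipschitz, $u(t)\in\V(q(t))$ has velocity $\dot q(t)$ on the body, and the following two conditions hold for a.e.\ $t$. First,
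\begin{equation}\label{energy}
\Big[\tfrac12M\dot q\cdot\dot q+\tfrac\rho2\int_\F|u|^2\Big]_0^t+\mu\int_0^t\|\nabla u\|^2\le0.
\end{equation}
Second, as long as no contact has occurred,
\begin{equation}\label{weak}
\Big[M\dot q\cdot a+\rho\int_\F u\cdot\varphi\Big]_0^t=\int_0^t\Big(M\dot q\cdot\dot a+\rho\int_\F u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\mu\int_{\RR^2}\nabla u:\nabla\varphi\Big)
\end{equation}
for every Lipschitz field $\varphi$ of bounded support such that $\varphi(t)\in\V(q(t))$, with velocity $a(t)$ on the body. The values at time zero are the initial data.

For $\rho>0$ and $\Omega$ bounded and smooth, weak solutions exist for all times \cite{SST,Fei}. If moreover the body is homogeneous and the initial velocity is in $\V(q(0))$, there is a unique strong solution up to the first collision \cite[Theorem~1]{GVH}. For $\rho=0$ the system is a second order ODE for $q$, as in \cite{Hil,GSST}. Our results apply to every weak solution.

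\subsection{The reduced model}
The limit motion involves a scalar $B\ge0$, which measures the adhesion to the wall. Set
\begin{equation}\label{variables}
\omega\coloneqq\dot\theta,\qquad\sigma\coloneqq\dot X-s''\omega=\dot x_c,\qquad P\coloneqq J\omega+s'\dot Z,\qquad\Pi\coloneqq\dot Z-B.
\end{equation}
Thus $P$ is the angular momentum about the lowest point, up to a multiple of $\dot X$. The reduced model is
\begin{equation}\label{red}
\left\{
\begin{aligned}
\ddot X&=-\tfrac13\kappa B\,\sigma,\\
\dot P&=s''\omega\dot Z-\tfrac13\kappa B\,(R^2\omega-s''\sigma),\\
\dot\Pi&=\tfrac13\kappa'B\,(\sigma+2R\omega),
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{compl}
h\ge0,\qquad B\ge0,\qquad hB=0.
\end{equation}
For a \emph{solution} we require that $q,\dot X,P,\Pi$ be Lipschitz, that $B$ be bounded and measurable, and that \eqref{variables}--\eqref{compl} hold almost everywhere. An initial datum $(q_0,\dot q_0)$ prescribes $q(0)$, $\dot X(0)$, $P(0)=J\omega_0+s'(\theta_0)\dot Z_0$ and $\Pi(0)=\dot Z_0$. No collision rule is imposed beyond the continuity of these quantities.

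From \eqref{variables} alone we obtain
\begin{equation}\label{hdot}
\dot h=k\,(B-b),\qquad k\coloneqq1+\frac{s'^2}{J},\qquad b\coloneqq\frac{s'P}{J+s'^2}-\Pi.
\end{equation}
We will build solutions from two kinds of pieces. In \emph{free flight}, $B=0$ and $\dot q$ is constant. In a \emph{contact phase},
\begin{equation}\label{contact}
h=0,\qquad B=b,\qquad\omega=\frac{P}{J+s'^2},\qquad\dot Z=s'\omega.
\end{equation}
Then \eqref{red} is a smooth system of ODEs, and it gives a solution as long as $b\ge0$. The word contact refers only to the limit; for $\mu>0$ the gap will stay positive.

\subsection{The drag force}
Fix $\ell>0$ so small that, for every $\theta$, the lower boundary of $\B_q$ over $|z|\le2\ell$, where $z\coloneqq x-x_c$, is a smooth graph
\[
y=g(z)\coloneqq h+f(z,\theta).
\]
Then $g$ is comparable to $h+z^2$. Define
\[
I(h,\theta)\coloneqq\int_{-\ell}^\ell\frac{dz}{g}.
\]
For $0<h\le L$, the function $I$ is comparable to $h^{-1/2}$, and $I_h<0$, $|I_\theta|\le CI$.

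For $a\in\RR^3$ set
\[
U\coloneqq a_1+sa_3,\qquad n\coloneqq a_2-s'a_3,\qquad w\coloneqq\tfrac12U-Ra_3.
\]
Here $(U,n)$ is the value of the rigid field at the lowest point. Using tildes for the same quantities built from $\tilde a$, and $\beta\coloneqq R'/R$, we introduce the bilinear form
\begin{equation}\label{lub}
\Lub(a,\tilde a)\coloneqq I\big(U\tilde U+4w(\tilde w+\beta\tilde n)\big)-6R\,\tilde n\,(nI_h+a_3I_\theta).
\end{equation}

Let $\gamma\coloneqq g(z)$ in the neck $\{|z|<\ell,\ 0<y<g\}$ and $\gamma\coloneqq1$ in the rest of $\Q$. Poincar\'e's inequality on vertical segments gives $\|v/\gamma\|_{L^2(\Q)}\le C\|\nabla v\|$ for $v\in\V(q)$. Also $\|\gamma^{-1/2}\|_{L^2(\Q)}\le C$. Hence, for every $\lambda\in(0,1]$,
\begin{equation}\label{hardy}
\int_{\Q}\frac{|v|}{\gamma^{3/2}}\le C\|\nabla v\|,\qquad
\int_{\Q\cap\F}\frac{|v|^2}{\gamma^{3/2}}\le C\lambda^{1/2}\|\nabla v\|^2+\lambda^{-3/2}\int_\F|v|^2.
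\end{equation}
For the second bound, split the integral according to whether $\gamma<\lambda$.

\begin{prop}\label{drag}
Consider positions $q$ with $h>0$ such that $\B_q\subset\Q$ is at distance at least one from the upper and lateral sides of $\Q$. There are fields $\varphi_{\tilde a}\in\V(q)$, linear in $\tilde a\in\RR^3$, with velocity $\tilde a$ on the body, supported in $\overline\Q$ and locally Lipschitz in $(q,x,y)$, such that the following hold for $|\tilde a|\le1$.
\begin{itemize}
\item[$(i)$] $|\varphi_{\tilde a}|\le C\gamma^{-1/2}$ and $|\nabla\varphi_{\tilde a}|+|\partial_q\varphi_{\tilde a}|+|\varphi_{\tilde a}\cdot\nabla\varphi_{\tilde a}|\le C\gamma^{-3/2}$.
\item[$(ii)$] If $v\in\V(q)$ has velocity $a$ on the body, then
\[
\Big|\int_{\RR^2}\nabla v:\nabla\varphi_{\tilde a}-\Lub(a,\tilde a)\Big|\le C\|\nabla v\|.
\]
\end{itemize}
The constant $C$ depends only on $\B$ and $L$.
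\end{prop}

For a disc, \eqref{lub} reproduces the leading terms of the classical resistance coefficients \cite{JO}. What matters below is that the error in $(ii)$ does not grow as $h\to0$.

\section{The vanishing viscosity limit and the qualitative behavior of its solutions}

\subsection{Statement of the main results}\label{sec:statements}
Fix a body, a time $T>0$ and a number $\Rey\ge0$. We consider weak solutions $(q_j,u_j)$ on $[0,T]$ under the following assumptions:
\begin{enumerate}[label=(A.\arabic*),ref=A.\arabic*]
\item\label{A1} $\mu_j\to0^+$ and $0\le\rho_j\le\Rey\,\mu_j$;
\item\label{A2} the datum $(q_0,\dot q_0)$ of the body is fixed, $h_0>0$, and $\rho_j\int_{\F(0)}|u_j(0)|^2\to0$;
\item\label{A3} $L$ is so large that a body which starts from $q_0$, and whose kinetic energy exceeds the initial one by at most $1$, stays in $\overline\Q$ and at distance at least one from its upper and lateral sides during $[0,T]$.
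\end{enumerate}

\begin{thm}\label{limit}
Assume \eqref{A1}--\eqref{A3}. The reduced model has a unique solution $(q,B)$ on $[0,T]$ with datum $(q_0,\dot q_0)$, and the following hold.
\begin{itemize}
\item[$(i)$] There is $c>0$ such that $h_j\ge c\mu_j^2$ on $[0,T]$ for all large $j$.
\item[$(ii)$] $q_j\to q$ uniformly. Moreover $\dot q_j\to\dot q$ in $L^2(0,T)$, and in $L^\infty$ on compact subsets of $\{t:h(t)>0\}$.
\item[$(iii)$] If $B\not\equiv0$, then $\min_{[0,T]}h_j\le C\mu_j^2$ for all large $j$.
\end{itemize}
\end{thm}

Since weak solutions exist and $T$ is arbitrary, every datum with $h_0>0$ has a global limit motion. For a spinning body $h$ need not be monotone even in free flight, so we ask more of a rebound than \cite{GSST} does. We say that a datum with $h_0>0$ and $\dot Z_0<0$ produces a \emph{physical rebound} if, from some time on, the limit motion is a free flight with $h>0$ and $\dot Z>0$. The ratio of this final value of $\dot Z$ to $|\dot Z_0|$ is the \emph{coefficient of restitution}.

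\begin{thm}\label{bounce}
For every $e<1$ there is a body such that, for all $h_0,V>0$, the datum
\[
\theta_0=0,\qquad Z_0=h_0+s(0),\qquad\dot q_0=(0,-V,0)
\]
produces a physical rebound with coefficient of restitution larger than $e$. If $e<3/4$, the body can be chosen homogeneous.
\end{thm}

\begin{thm}\label{disc}
Let the body have any distribution of mass.
\begin{itemize}
\item[$(i)$] If it is a disc, no datum produces a physical rebound.
\item[$(ii)$] If its boundary is real-analytic and is not a circle, a non-empty open set of data produces a physical rebound.
\end{itemize}
\end{thm}

Theorem~\ref{intro} follows from Theorems~\ref{limit} and~\ref{bounce}, applied to arbitrary sequences $(\mu_j,\rho_j)$. Note that $B\not\equiv0$ in that case, because $\dot Z$ changes sign.

\subsection{Proofs of the main results}\label{sec:proofs}
We begin with the stability of the reduced model. The argument is the $L^1$ estimate familiar from the theory of the stop operator \cite{BS}. Write $Y\coloneqq(X,\theta,\dot X,P,\Pi)$.

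\begin{lem}\label{stable}
The reduced model has at most one solution for each datum with $h_0\ge0$. If $(q,B)$ is a solution on $[0,T]$, then for any solutions whose data tend to that of $(q,B)$, the functions $Y$ and $h$ converge uniformly on $[0,T]$.
\end{lem}

\begin{proof}
By \eqref{variables} and \eqref{red}, $\dot Y$ is a smooth function of $(Y,B)$. Since $\dot h=0$ a.e.\ on $\{h=0\}$, we see from \eqref{hdot} and \eqref{compl} that $0\le B\le|b(Y)|$. Consider a second solution, marked by bars. On any time interval where $Y$ and $\bar Y$ are bounded,
\[
\frac d{dt}|Y-\bar Y|\le C|Y-\bar Y|+C|B-\bar B|.
\]
We claim that also
\begin{equation}\label{L1}
\frac d{dt}|h-\bar h|+|B-\bar B|\le C|Y-\bar Y|\qquad\text{a.e.}
\end{equation}
Indeed, $\dot h-\dot{\bar h}=k(B-\bar B)+O(|Y-\bar Y|)$ with $k\ge1$. Where $h>\bar h$ we have $B=0\le\bar B$, and \eqref{L1} follows. The set $\{h<\bar h\}$ is treated symmetrically. Almost everywhere on $\{h=\bar h\}$ we have $\dot h=\dot{\bar h}$, which again gives \eqref{L1}.

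Add a large multiple of \eqref{L1} to the first inequality and apply Gronwall's lemma. This bounds $|Y-\bar Y|+|h-\bar h|$ by a constant times its initial value. We use this bound up to the first time at which $|Y-\bar Y|=1$. If the data are close enough, that time is not reached in $[0,T]$.
\end{proof}

In the next two lemmas $(q,u)$ is one of the weak solutions of Theorem~\ref{limit}, with $j$ large, and we omit the index. Constants may depend on the body, the datum, $T$, $L$ and $\Rey$, but not on $j$. By \eqref{energy},
\begin{equation}\label{bounds}
|\dot q|^2+\rho\int_\F|u|^2+\mu\int_0^T\|\nabla u\|^2\le C.
\end{equation}
By \eqref{A3}, Proposition~\ref{drag} applies as long as $h>0$. We set
\[
B\coloneqq6\mu R(\theta)I(h,\theta),\qquad\mathcal K\coloneqq\operatorname*{ess\,sup}_{[0,T]}\ \rho\int_\F|u|^2,
\]
and define $\omega,\sigma,P,\Pi$ by \eqref{variables}.

\begin{lem}\label{approx}
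On $[0,T]$ we have $B\le C$ and $h\ge c\mu^2$. For every $\lambda\in(0,1]$, the equations \eqref{red} integrated from $0$ to $t$ hold for a.e.\ $t$ with errors bounded by
\begin{equation}\label{error}
C\big(\mu^{1/2}+\lambda^{1/2}+\lambda^{-3/2}\mathcal K\big).
\end{equation}
\end{lem}

\begin{proof}
We first work before the first zero of $h$, if there is one. Use $\varphi=\varphi_{\tilde a}$ in \eqref{weak}, with $\tilde a$ equal to $(1,0,0)$, $(0,s'(\theta),1)$ and $(0,1,0)$ in turn. By Proposition~\ref{drag}$(i)$, \eqref{hardy} and \eqref{bounds}, the terms containing $\rho$ are bounded by
\[
C\rho^{1/2}+C\rho\int_0^T\big(\|\nabla u\|+\lambda^{1/2}\|\nabla u\|^2\big)+C\lambda^{-3/2}\mathcal K.
\]
Since $\rho\le\Rey\,\mu$, this is at most \eqref{error}. By Proposition~\ref{drag}$(ii)$, replacing the viscous term by $\mu\Lub(\dot q,\tilde a)$ costs $C\mu\int_0^T\|\nabla u\|\le C\mu^{1/2}$.

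For $a=\dot q$ we have
\[
U=\sigma+R\omega,\qquad2w=\sigma-R\omega,\qquad nI_h+a_3I_\theta=\dot I.
\]
The three test vectors have $(\tilde U,\tilde w,\tilde n)$ equal to $(1,\frac12,0)$, $(s,\frac s2-R,0)$ and $(0,0,1)$. The corresponding values of $\mu\Lub(\dot q,\tilde a)$ are
\[
2\mu I\sigma,\qquad2\mu I(R^2\omega-s''\sigma),\qquad4\mu I\beta w-6\mu R\dot I=-\dot B+2\mu I\beta(\sigma+2R\omega).
\]
Now $2\mu I=\kappa B/3$ and $\kappa\beta=-\kappa'$. Thus \eqref{weak} gives the three equations \eqref{red} with the stated errors.

Take $\lambda=1$ in the equation for $\Pi=\dot Z-B$. Together with \eqref{bounds} it yields $B(t)\le C+C\int_0^tB$, so $B\le C$. As $B$ is comparable to $\mu h^{-1/2}$, we get $h\ge c\mu^2$. In particular, $h$ has no zero in $[0,T]$.
\end{proof}

The errors \eqref{error} are small only if little kinetic energy is transferred to the fluid. We show this by comparing $u$ with a lubrication flow in the same moving domain.

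\begin{lem}\label{fluid}
We have $\mathcal K\le C\mu^{1/2}+C\rho\int_{\F(0)}|u(0)|^2$.
\end{lem}

\begin{proof}
\textbf{Step 1:} With $\Lub$ evaluated at $q(t)$, let $\alpha\colon[0,T]\to\RR^3$ solve the linear system
\begin{equation}\label{aux}
M\dot\alpha\cdot a=-\mu\Lub(a,\alpha)\quad\text{for all }a\in\RR^3,\qquad\alpha(0)=\dot q_0.
\end{equation}
Set $\nu\coloneqq(0,1,-s')$ and $\Lambda\coloneqq-6\mu RI_h>0$. Lemma~\ref{approx} gives $\mu I+\mu|I_\theta|\le C$, and hence
\[
M\dot\alpha=-\Lambda(\nu\cdot\alpha)\nu+O(|\alpha|).
\]
Taking the scalar product with $\alpha$ shows that $|\alpha|\le C$. Since $\nu\cdot M^{-1}\nu=k\ge1$ and $|\dot\nu|\le C$, it follows that
\[
\frac d{dt}|\nu\cdot\alpha|+\Lambda|\nu\cdot\alpha|\le C.
\]
Therefore $\int_0^T\Lambda|\nu\cdot\alpha|\le C$, and so $\int_0^T|\dot\alpha|\le C$.

\textbf{Step 2:} Put $\varphi\coloneqq\varphi_\alpha$, $v\coloneqq u-\varphi$ and
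\[
\mathcal E\coloneqq\tfrac12M(\dot q-\alpha)\cdot(\dot q-\alpha)+\tfrac\rho2\int_\F|v|^2.
\]
Subtract \eqref{weak} from \eqref{energy}, and use the transport formula
\[
\frac d{dt}\int_\F\tfrac12|\varphi|^2=\int_\F\varphi\cdot(\partial_t\varphi+u\cdot\nabla\varphi).
\]
The result is
\[
\mathcal E(t)+\mu\int_0^t\|\nabla v\|^2\le\mathcal E(0)-\int_0^t\Big(M\dot\alpha\cdot(\dot q-\alpha)+\mu\int_{\RR^2}\nabla v:\nabla\varphi+\rho\int_\F v\cdot(\partial_t\varphi+u\cdot\nabla\varphi)\Big).
\]
The field $v$ has velocity $\dot q-\alpha$ on the body. By \eqref{aux} and Proposition~\ref{drag}$(ii)$, the first two terms in the bracket add up to $O(\mu\|\nabla v\|)$. For the third we write
\[
\partial_t\varphi+u\cdot\nabla\varphi=\varphi_{\dot\alpha}+\dot q\cdot\partial_q\varphi_\alpha+\varphi\cdot\nabla\varphi+v\cdot\nabla\varphi.
\]
By Proposition~\ref{drag}$(i)$, \eqref{hardy} and $\rho\int_\F|v|^2\le C$, the third term is bounded by
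\[
C\rho^{1/2}|\dot\alpha|+C\rho\|\nabla v\|+C\rho\lambda^{1/2}\|\nabla v\|^2+C\lambda^{-3/2}\mathcal E.
\]
Fix $\lambda$ so that $C\,\Rey\,\lambda^{1/2}\le1/2$. Young's inequality, Step 1 and Gronwall's lemma give $\mathcal E\le C\mathcal E(0)+C\mu^{1/2}$. Since $\rho\|\varphi\|^2\le C\mu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Statement $(i)$ is contained in Lemma~\ref{approx}. By Lemma~\ref{fluid}, $\mathcal K_j\to0$. Letting first $j\to\infty$ and then $\lambda\to0$ in \eqref{error}, we see that the errors in the integrated equations tend to zero in $L^\infty(0,T)$.

The right-hand sides of \eqref{red} are bounded. Hence, along a subsequence, $q_j,\dot X_j,P_j,\Pi_j$ converge in $L^\infty$ to Lipschitz functions, and $B_j\rightharpoonup B\ge0$ weakly-$*$ in $L^\infty$. The limits attain the initial datum, because $B_j(0)\to0$. Since $h_jB_j\le C\mu_j$, the conditions \eqref{compl} hold. The relations \eqref{variables} and \eqref{hdot} are affine in $B_j$, with uniformly convergent coefficients, so they pass to the limit.

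The equations \eqref{red} are not affine in $B$, and we need strong convergence. The function $H(h,\theta)\coloneqq\int_{-\ell}^\ell\log g\,dz$ satisfies $H_h=I$. Both $H$ and $H_\theta$ are bounded for $0<h\le L$. An integration by parts gives
\[
\int_0^TB_j\dot h_j=6\mu_j\int_0^TR(\theta_j)\Big(\frac d{dt}H(h_j,\theta_j)-H_\theta(h_j,\theta_j)\omega_j\Big)=O(\mu_j).
\]
By \eqref{hdot}, it follows that $\int kB_j^2\to\int kBb$. On the other hand $B\dot h=0$ a.e., by \eqref{compl}, so that $\int kBb=\int kB^2$. Thus $B_j\to B$ in $L^2(0,T)$, and $(q,B)$ solves the reduced model. By Lemma~\ref{stable} the solution is unique and the whole sequence converges.

On compact subsets of $\{h>0\}$ we have $B_j\to0$ uniformly. With \eqref{variables}, this proves $(ii)$. If $B\not\equiv0$, then $\max B_j$ is bounded away from zero, which gives $(iii)$.
\end{proof}

We turn to the construction of a body that bounces. It is close to a thin rod with rounded ends. The curvature of its long side is tiny, but it grows exponentially with arc length. The body lands on one end, rocks to the other end, and takes off.

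\begin{proof}[Proof of Theorem~\ref{bounce}]
The reduced model is invariant under the substitution $(q(t),B(t))\mapsto(q(Vt),VB(Vt))$, so we may take $V=1$. Fix $r\in(0,1)$, and let $J$ range in a fixed compact subset of $(0,\infty)$. Let $K$ be a large parameter. In this proof constants are independent of $K$.

\textbf{Step 1: The body.} Choose a smooth $\pi$-periodic function $\kappa$, with $0<\kappa\le1/r$, such that:
\begin{itemize}
\item $\kappa(\theta)=e^{-2K}/(2r)+K\theta$ on $[0,\theta_1]$, where $\theta_1$ is defined by $\kappa(\theta_1)=1/(2r)$;
\item $\kappa$ is non-decreasing on $[\theta_1,\theta_1+1/K]$ and equals $1/r$ on $[\theta_1+1/K,\pi-1/K]$;
\item $R\coloneqq1/\kappa$ satisfies $\int_{-1/K}^0R\le2r/K$.
\end{itemize}
The last condition is met by taking $R=r$ on $[-1/K,0]$ except very close to $0$. Note that
\[
\theta_1=O(1/K),\qquad\int_0^{\theta_1}R=2.
\]
Define
\[
s(\theta)\coloneqq\frac12\int_0^\pi R(\theta+\phi)\sin\phi\,d\phi,\qquad\text{so that}\qquad s'(\theta)=-\frac12\int_0^\pi R(\theta+\phi)\cos\phi\,d\phi.
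\]
Then $s+s''=R$ and $s$ is $\pi$-periodic. It is therefore the support function of a centrally symmetric convex set $\B$, to which we give a centrally symmetric density.

In one period, the non-negative function $R-r$ has integral $2+O(1/K)$ over $[0,\theta_1]$ and $O(1/K)$ elsewhere. Consequently
\begin{equation}\label{shape}
\begin{gathered}
s\ge r,\qquad s=r+|\sin\theta|+O(1/K),\qquad|s'|\le1+O(1/K),\\
s'(0)=-1+O(1/K),\qquad s'=\cos\theta+O(1/K)\ \text{ on }[\theta_1,3/2].
\end{gathered}
\end{equation}
In particular, on $[0,\theta_1]$ we have $R\ge2r>s$, that is, $s''>0$.

\textbf{Step 2: The impact.} The body is in free flight until $t=h_0$. At that time
\[
\theta=0,\qquad\dot X=0,\qquad P=-s'(0),\qquad\Pi=-1,\qquad b=\frac J{J+s'(0)^2}>0.
\]
We continue with a contact phase. Put
\[
S\coloneqq\frac P{\sqrt{J+s'^2}},\qquad G\coloneqq\frac{s'}{\sqrt{J+s'^2}},\qquad S_0\coloneqq\frac1{\sqrt{1+J}},\qquad D\coloneqq|S-S_0|+|\dot X|.
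\]
By \eqref{contact}, $\omega=S/\sqrt{J+s'^2}$ and $B=GS-\Pi$. Initially $D=O(1/K)$.

Fix $\eta>0$ so small that $D\le\eta$ implies $\omega\ge c>0$ and $|\dot X|\le r\omega$. While this holds we can use $\theta$ as the independent variable, and \eqref{red} becomes
\[
\frac{d\dot X}{d\theta}=-\frac{\kappa B}3\frac\sigma\omega,\qquad
\frac{dS}{d\theta}=-\frac{\kappa B}{3\sqrt{J+s'^2}}\Big(R^2-s''\frac\sigma\omega\Big),\qquad
\frac{d\Pi}{d\theta}=\frac{\kappa'B}3\Big(R+s+\frac{\dot X}\omega\Big).
\]
Here $\sigma/\omega=\dot X/\omega-s''$. Let $[0,\theta_*)$ be the largest interval in $[0,1)$ on which $B>0$ and $D<\eta$. On it we have $\kappa'\ge0$, $R\ge r$ and $|s''|\le CR$, and so
\begin{equation}\label{key}
\Big|\frac{d\dot X}{d\theta}\Big|+\Big|\frac{dS}{d\theta}\Big|\le CBR,\qquad\frac{d\Pi}{d\theta}\ge\frac{\kappa'}3BR\ge0.
\end{equation}
It follows that $-1\le\Pi\le GS\le C$, and hence $B\le C$. Moreover
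\begin{equation}\label{Beq}
\frac{dB}{d\theta}=\frac{Js''S}{(J+s'^2)^{3/2}}+G\frac{dS}{d\theta}-\frac{d\Pi}{d\theta}.
\end{equation}
The last two terms vanish when $B=0$. So $B$ can first reach zero only at a point where $s''\le0$.

\textbf{Step 3: Rocking.} On $[0,\theta_1]$ we have $\kappa'=K$. Integrating the second inequality in \eqref{key} gives $\int BR\,d\theta\le C/K$ on the part of this interval before $\theta_*$. The first inequality then gives $D\le C/K$. Since $s''>0$ there, $B$ does not vanish. Thus $\theta_*>\theta_1$ for large $K$.

By \eqref{key} and \eqref{Beq},
\[
\frac{dB}{d\theta}\le R\big(C-(K/3-C)B\big)\qquad\text{on }[0,\theta_1].
\]
Since $\int_0^{\theta_1}R=2$, we conclude that $B(\theta_1)\le C/K$. By \eqref{shape}, $G(\theta_1)=S_0+O(1/K)$. Therefore
\[
\Pi(\theta_1)=S_0^2+O(1/K).
\]

\textbf{Step 4: Take-off.} On $[\theta_1,\theta_*)$ we have $R\le2r$, and \eqref{shape} gives $0<G\le S_0-c\theta^2+C/K$. As $\Pi$ is non-decreasing,
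\[
0<B\le GS-\Pi(\theta_1)\le CD+C/K-c\theta^2.
\]
By \eqref{key}, $dD/d\theta\le C(D+1/K)$, so that $D\le C/K$. The displayed inequality now forces $\theta_*\le CK^{-1/2}$. Hence, for large $K$, the interval ends because $B(\theta_*)=0$. At that moment $s''(\theta_*)\le0$ and
\begin{equation}\label{rest}
\dot Z=GS=\frac1{1+J}+O(1/K).
\end{equation}

We continue by free flight. Then $\omega>0$ is constant and $Z=s(\theta_*)+s'(\theta_*)(\theta-\theta_*)$. On $[\theta_*,3/2]$ the function $R$ is non-increasing and $s$ is increasing, so $s''=R-s<0$ on $(\theta_*,3/2]$. Thus $Z>s(\theta)$ there. For $\theta\ge3/2$ and $K$ large, \eqref{shape} gives $Z>r+5/4>\max s$. The body therefore never meets the wall again. We have constructed a global solution, and by Lemma~\ref{stable} it is the limit motion. Its coefficient of restitution is \eqref{rest}.

\textbf{Step 5: The distribution of mass.} By \eqref{shape}, as $K\to\infty$ the set $\B$ converges in the Hausdorff distance to the $r$-neighborhood of the segment $[-1,1]\times\{0\}$. Let $J_r$ be the moment of inertia of this neighborhood with uniform density and unit mass. Then $J_r>1/3$, and $J_r\to1/3$ as $r\to0$. Given $e<3/4$, choose $r$ with $1/(1+J_r)>e$ and then $K$ large. The homogeneous body has the required property.

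Given any $e<1$, choose $J<1/3$ with $1/(1+J)>e$. For large $K$ this value of $J$ is realized by a uniform density together with a heavy core, a small disc centered at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
$(i)$ For a disc $\kappa'=0$, so $\Pi$ is constant. Hence $\dot Z=\dot Z_0<0$ a.e.\ on $\{h>0\}$.

$(ii)$ The functions $s$ and $\kappa$ are analytic and non-constant. We may assume that $s$ attains its maximum at $\theta=0$. There is $\e_0>0$ such that $s'$, $s''$ and $\kappa'$ have no zeros in $[-\e_0,0)$. Necessarily $s'>0$ and $s''<0$ there. Choose $\dot X_0$ with the same sign as $\kappa'$ and with $|\dot X_0|=2+2\max(R+s)$. Since $\sigma+2R\omega=\dot X+(R+s)\omega$, we have
\begin{equation}\label{sign}
\kappa'(\sigma+2R\omega)>0\qquad\text{if }\ \theta\in[-\e_0,0),\quad|\omega-1|\le\tfrac14,\quad|\dot X-\dot X_0|\le1.
\end{equation}

Consider first the borderline datum $\theta_0=-\e$, $h_0=0$, $\dot q_0=(\dot X_0,0,1)$. For it $\Pi(0)=0$, $P(0)=J$ and $b(0)>0$. Solve the system of ODEs of the contact phase. If $\e$ is small, then on $[0,2\e]$ the bounds on $\omega$ and $\dot X$ in \eqref{sign} hold, and so $\theta$ reaches $0$ in this interval.

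While $b>0$ and $\theta<0$, the function $\Pi$ increases strictly, by \eqref{red} and \eqref{sign}. But $b=s'\omega-\Pi$ and $s'(0)=0$. Hence $b$ has a first zero, at an angle $\theta_*<0$, and at that moment $\dot Z=\Pi>0$.

Continue by free flight, so that $Z=s(\theta_*)+s'(\theta_*)(\theta-\theta_*)$. This line lies above the graph of $s$ on $(\theta_*,0]$, by strict concavity. It also lies above it for $\theta>0$, because it is increasing and $s\le s(0)$. We obtain a global solution, and a time $T$ at which
\[
Z(T)>\max s,\qquad\Pi(T)>0.
\]
By Lemma~\ref{stable}, these two inequalities hold for the limit motions of all nearby data with $h_0>0$. They imply an upward free flight for all $t\ge T$. The nearby data with $h_0>0$ and $\dot Z_0<0$ form the required open set.
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}

The incompressible no-slip equations produce a physical rebound without contact, without deformation and without elastic energy. What prevents rebound in the rigid models of \cite{GSST} is that the curvature facing the wall is constant. The vertical force is then a time derivative, and the body can only leave the wall with the momentum it had on arrival. Rotation of a non-circular body is enough to remove this obstruction. In this sense the intuition of \cite{GSST} is confirmed: the geometry of the gap has to change during the impact. The change need not be qualitative, however, and it need not be a change of the body.

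The results have the following limits. They are two-dimensional. The Reynolds number is arbitrary but bounded, so the limit $\mu\to0$ at fixed $\rho>0$ is not covered. The bodies of Theorem~\ref{bounce} rebound from any distance and at any speed, whereas the data of Theorem~\ref{disc}$(ii)$ start close to the wall and have spin. We do not know whether every non-circular body can rebound when it arrives from far away.

\appendix
\section{Drag force estimates}\label{app}

\begin{proof}[Proof of Proposition~\ref{drag}]
All constants are uniform for $0<h\le L$. Integrals in $z$ are taken over $(-\ell,\ell)$. We use repeatedly that $|z|+|g_z|\le Cg^{1/2}$ and that $g(\pm\ell)$ is comparable to one.

\textbf{Step 1: Geometry.} Vary $\theta$ while keeping $x_c$ and $h$ fixed. This is the rigid motion with velocity $(s'',s',1)$, under which the point $(z,g)$ moves with velocity $(R-f,z)$. Since the point stays on the graph,
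\begin{equation}\label{kin}
z=f_\theta+(R-f)f_z.
\end{equation}
We have $f=z^2/(2R)+O(|z|^3)$, and so $f_\theta=-\beta f+O(|z|^3)$. Thus \eqref{kin} gives
\begin{equation}\label{zexp}
z=Rg_z-\beta f+O(g^{3/2}).
\end{equation}

\textbf{Step 2: Fluxes.} Let $v\in\V(q)$ have velocity $a$ on the body. In $\Q$ write $v=(\psi_y,-\psi_x)$, with $\psi=0$ for $y\le0$. On the body, $\psi$ equals
\begin{equation}\label{Psi}
\Psi=c_0+U(y-h)-nz-\tfrac12a_3\big(z^2+(y-h)^2\big)
\end{equation}
for some constant $c_0$. By Poincar\'e's inequality, $|a|+|c_0|\le C\|\nabla v\|$.

Denote by $Q$ and $W=U-a_3f$ the values of $\Psi$ and $\Psi_y$ on $y=g$, and set
\begin{equation}\label{Phi}
\begin{aligned}
\Phi\coloneqq Q-\tfrac12gW&=c_0-\tfrac12Uh+\tfrac12Uf-nz-\tfrac12a_3z^2+\tfrac12a_3hf\\
&=c_1-nz+wg+O(|a_3|g^{3/2}),
\end{aligned}
\end{equation}
where $c_1\coloneqq c_0-\frac12Uh-wh$. With $\eta\coloneqq y/g$, integration by parts gives
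\begin{equation}\label{moments}
\int_0^g\psi_{yy}\,dy=W,\qquad\int_0^g\psi_{yy}(1-2\eta)\,dy=\frac{2\Phi}g.
\end{equation}
By Bessel's inequality,
\begin{equation}\label{bessel}
\int\Big(\frac{12\Phi^2}{g^3}+\frac{W^2}g\Big)dz\le\|\nabla v\|^2.
\end{equation}

Restrict this integral to $|z|\le\ell(h/L)^{1/2}$, where $g$ is comparable to $h$. There
\[
\Phi=c_1+wh-nz+\frac{wz^2}{2R}+O(|a|h^{3/2}),\qquad W=U+O(|a|h).
\]
After rescaling $z$ by $h^{1/2}$, the equivalence of norms on quadratic polynomials bounds $c_1+wh$, $n$, $w$ and $U$. Since $Ra_3=\frac12U-w$, we obtain the following bounds, which are of the type found in \cite{Sta}:
\begin{equation}\label{small}
h^{-5/4}|c_1|+h^{-3/4}|n|+h^{-1/4}\big(|U|+|w|+|a_3|\big)\le C\|\nabla v\|.
\end{equation}

\textbf{Step 3: Three integrals.} We claim that, up to errors $O(\|\nabla v\|)$,
\begin{equation}\label{three}
\int\frac Wg=UI,\qquad12\int\frac{\Phi g_z}{g^3}=6(nI_h+a_3I_\theta),\qquad12\int\frac{\Phi\,(g-\frac43h)}{g^3}=4wI.
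\end{equation}
The first formula follows from $0\le f\le g$.

For the second, differentiate \eqref{Phi} and use \eqref{kin} to get
\[
\Phi_z=-(n+a_3f_\theta)+g_z\big(w+a_3(g-\tfrac12h)\big).
\]
After division by $g^2$, the first term integrates to $nI_h+a_3I_\theta$. The second is an exact derivative and contributes $O(|a|)$. It remains to note that $2\int\Phi g_zg^{-3}=\int\Phi_zg^{-2}+O(|a|+|c_0|)$.

For the third, let $I_m\coloneqq\int g^{-m}$. The function $g$ is comparable to $g_0\coloneqq h+z^2/(2R)$, and $|g-g_0|\le Cg_0^{3/2}$. Evaluating $\int_\RR g_0^{-m}$ gives
\begin{gather*}
I_1=\pi\sqrt{2R}\,h^{-1/2}+O(1+|\log h|),\\
I_2=\tfrac\pi2\sqrt{2R}\,h^{-3/2}+O(h^{-1}),\qquad I_3=\tfrac{3\pi}8\sqrt{2R}\,h^{-5/2}+O(h^{-2}).
\end{gather*}
Hence
\[
I_2-\tfrac43hI_3=O(h^{-1}),\qquad I_1-\tfrac43hI_2=\tfrac13I+O(1+|\log h|).
\]
By \eqref{zexp} we have $z=Rg_z+O(g)$, so $\int z(g-\frac43h)g^{-3}=O(h^{-1/2})$. Inserting the second line of \eqref{Phi}, we find
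\[
\int\frac{\Phi\,(g-\frac43h)}{g^3}=\frac{wI}3+O\Big(\frac{|c_1|}h+\frac{|n|}{h^{1/2}}+(|w|+|a_3|)(1+|\log h|)\Big).
\]
By \eqref{small}, the error is $O(\|\nabla v\|)$. This proves \eqref{three}.

\textbf{Step 4: The test fields.} Given $|\tilde a|\le1$, define $\tilde\Psi,\tilde Q,\tilde W,\tilde\Phi$ as in Step 2, with the constant
\[
\tilde c_0\coloneqq\tfrac12\tilde Uh-\tfrac13(\tilde w+\beta\tilde n)h.
\]
By \eqref{Phi} and \eqref{zexp},
\begin{equation}\label{tilde}
\tilde\Phi=(\tilde w+\beta\tilde n)(g-\tfrac43h)-R\tilde ng_z+O(g^{3/2}),\qquad\tilde W=\tilde U+O(g).
\end{equation}
In the strip $\{|z|<2\ell,\ 0<y<g\}$ let
\[
\zeta_0\coloneqq\tilde Q(3\eta^2-2\eta^3)+g\tilde W(\eta^3-\eta^2).
\]
This function vanishes together with its gradient on $y=0$. It agrees with $\tilde\Psi$ to first order on $y=g$. Moreover
\begin{equation}\label{zyy}
\partial_y^2\zeta_0=\frac{6\tilde\Phi}{g^2}(1-2\eta)+\frac{\tilde W}g.
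\end{equation}

Choose $d\in(0,1/2)$ so small that, in every position, the points of the wall with $|z|\ge\ell$ are at distance greater than $d$ from the body. Let $\Theta$ be a smooth function of the distance to $\B_q$ which equals one at distances up to $d/2$ and zero at distances beyond $d$. Let $\chi\in C_c^\infty(-2\ell,2\ell)$ equal one on $[-\ell,\ell]$. Define
\[
\zeta\coloneqq
\begin{cases}
\chi(z)\zeta_0+(1-\chi(z))\Theta\tilde\Psi&\text{in the strip},\\
\Theta\tilde\Psi&\text{in the rest of }\{y>0\},\\
0&\text{in }\{y\le0\},
\end{cases}
\qquad\varphi_{\tilde a}\coloneqq(\zeta_y,-\zeta_x).
\]
The function $\zeta$ is $C^1$ and piecewise smooth. So $\varphi_{\tilde a}$ belongs to $\V(q)$ and has the stated support, linearity and regularity.

Outside the neck, all derivatives of $\zeta$ in $(q,x,y)$ of order at most two are bounded. In the neck $\zeta=\zeta_0$ and $|\tilde Q|\le Cg^{1/2}$. Each derivative in $z$ costs at most a factor $g^{-1/2}$, and each derivative in $y$ or $q$ at most a factor $g^{-1}$. Explicitly,
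\[
|\zeta_x|\le C,\qquad|\zeta_y|+|\zeta_{xx}|\le Cg^{-1/2},\qquad|\zeta_{xy}|\le Cg^{-1},\qquad|\zeta_{yy}|+|\partial_q\nabla\zeta|\le Cg^{-3/2}.
\]
Since $\varphi_{\tilde a}\cdot\nabla=\zeta_y\partial_x-\zeta_x\partial_y$, these bounds prove $(i)$. They also give $\|\zeta_{xx}\|\le C$.

\textbf{Step 5: The viscous term.} The function $\zeta\in H^2(\RR^2)$ has compact support in $(-L,L)\times(-\infty,L)$. Hence $\int\psi_{xy}\zeta_{xy}=\int\psi_{yy}\zeta_{xx}$, and
\[
\int_{\RR^2}\nabla v:\nabla\varphi_{\tilde a}=\int_\Q\psi_{yy}\zeta_{yy}+\int_\Q(2\psi_{yy}+\psi_{xx})\zeta_{xx}.
\]
The last integral is $O(\|\nabla v\|)$. So is the part of the preceding integral outside the neck. By \eqref{moments} and \eqref{zyy}, the part inside the neck equals
\[
\int\Big(\frac{12\Phi\tilde\Phi}{g^3}+\frac{W\tilde W}g\Big)dz.
\]
Insert \eqref{tilde}. By \eqref{bessel} and the Cauchy--Schwarz inequality, the two remainders contribute $O(\|\nabla v\|)$. By \eqref{three}, the other terms add up to $\Lub(a,\tilde a)+O(\|\nabla v\|)$. This proves $(ii)$.
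\end{proof}

\end{document}
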